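# Picard's theorem for forward invariant pre-images: when a growth condition is needed, and its sharp order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Korhonen's extension of Picard's theorem states that $f\circ\tau\equiv f$ if $f$ is meromorphic of hyper-order less than $1/n^2$ and three values of $f$ have pre-images forward invariant under $\tau(z)=z+\alpha_{n-1}z^{1-1/n}+\dots+\alpha_0$. We show by example that invariance under a single branch of $\tau$ does not suffice. For invariance under all branches we remove the growth hypothesis entirely, unless $\tau(z)=z+c$ or $\tau(z)=(\sqrt z+c)^2$. In these two cases we weaken it to a condition that is optimal up to a constant factor. For a single branch we prove the theorem with $2n+1$ values and determine the critical hyper-order for every $\tau$.

## 1. Introduction

Let
$$\tau(z)=z+\alpha_{n-1}z^{1-1/n}+\dots+\alpha_0\not\equiv z,\qquad \omega(t)=t^n+\alpha_{n-1}t^{n-1}+\dots+\alpha_0 .$$
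The values of $\tau(z)$ are the numbers $\omega(t)$ with $t^n=z$. The identity $f\circ\tau\equiv f$ means $f(\omega(t))\equiv f(t^n)$; if it holds for one branch, it holds for all. Write
$$\omega(t)=t^n+\alpha t^{n-k}+\text{lower terms}\quad(\alpha\ne0),\qquad \lambda=\frac kn\ge\frac1n,\qquad c=\lambda\alpha .$$
The functions $\tau_{m,c}(z)=(z^{1/m}+c)^m$, for which $\lambda=1/m$, play a special role.

We use the standard notation of Nevanlinna theory [H]. For a non-constant meromorphic function $f$ on $\mathbb C$, put
$$\kappa(f)=|c|\liminf_{r\to\infty}\frac{\log T(r,f)}{r^\lambda}.$$
If the hyper-order $\varsigma(f)=\limsup_{r\to\infty}\log\log T(r,f)/\log r$ is less than $\lambda$, then $\kappa(f)=0$.

Let $\nu_a(z)\ge0$ be the multiplicity of $z$ as an $a$-point of $f$.

**Definition.** Let $1\le p\le n$. A value $a\in\widehat{\mathbb C}$ is *$p$-invariant* if, for all but finitely many $a$-points $z$, at least $p$ of the $n$ roots of $t^n=z$ satisfy $\nu_a(\omega(t))\ge\nu_a(z)$. It is *fully invariant* if it is $n$-invariant.

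An omitted value is fully invariant. A value whose pre-image, counted with multiplicity, is forward invariant under a fixed branch of $\tau$ is $1$-invariant.

### Previous results

For $\tau(z)=z+c$, Halburd and Korhonen [HK] proved that a function of finite order with three invariant values is periodic. This was extended to $\varsigma(f)<1$ in [HKT] and [K]. The underlying lemma on difference quotients was improved in [KTZZ], and Zheng and Korhonen [ZK] proved it under the condition $\liminf r^{-1}\log T(r,f)=0$. To my knowledge this condition, $\kappa(f)=0$, is the best previously available for translations. Cheng and Chiang [CC] proved a Picard theorem of finite order for the Wilson operator, which corresponds to $\tau_{2,c}$.

For general $\tau$, the best result I know is Korhonen's [K, Theorem 1.1]: three invariant values and $\varsigma(f)<1/n^2$ imply $f\circ\tau\equiv f$. It is announced for a fixed branch of $\tau$. However, the count of zeros in [K, §5] uses all $n$ roots of $t^n=z$, so the proof applies to fully invariant values. For a fixed branch the statement is false.

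**Example.** Let $f(z)=\cosh\sqrt z$, which is entire of order $1/2$. Let $\tau(z)=z-4\sqrt z+4$, with the principal square root. The solutions of $f(z)=\pm\cosh1$ are $z_j=(1+\pi ij)^2$, $j\in\mathbb Z$. They are simple, $f(z_j)=(-1)^j\cosh 1$, and $\tau(z_j)=z_{-j}$. So the pre-images of $\cosh1$, $-\cosh1$ and $\infty$ are forward invariant under this branch. But $f(\tau(z))=\cosh(\sqrt z-2)\not\equiv f(z)$.

### New results

**Theorem A (all branches).** *Let $f$ be a transcendental meromorphic function.*

1. *If $\tau$ is not $\tau_{m,c}$ with $m\in\{1,2,3,4,6\}$, then every fully invariant value is taken only finitely often. In particular, $f$ has at most two such values.*
2. *If $\tau=\tau_{m,c}$ with $m\in\{3,4,6\}$ and $f$ has three fully invariant values, then $f\circ\tau\equiv f$, and $f(t^m)$ is elliptic.*
3. *If $\tau=\tau_{m,c}$ with $m\in\{1,2\}$, $f$ has three fully invariant values and $\kappa(f)\le1/30$, then $f\circ\tau\equiv f$. The constant $1/30$ cannot be replaced by $\log2$ when $m=1$, or by $\pi$ when $m=2$.*

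Parts 1 and 2 have no growth hypothesis. Thus Korhonen's theorem needs a growth condition exactly when $\tau$ is $z+c$ or $(\sqrt z+c)^2$. For translations, part 3 goes beyond the condition of [ZK], since it allows $T(r,f)$ to grow exponentially. Rational functions are treated at the end of §4.

**Theorem B (any number of branches).** *Let $f$ be a transcendental meromorphic function with $q$ distinct $p$-invariant values, where $pq>2n$. If $f\circ\tau\not\equiv f$, then*
$$\kappa(f)>\frac1{10}\Big(\frac pn-\frac2q\Big).\tag{1}$$
*If moreover $p(q-2)>2n$, then also*
$$\kappa(f)\ge\log\Big(\frac{p(q-2)}n-1\Big).\tag{2}$$

In particular, the theorem for a fixed branch holds with $2n+1$ values, and $\varsigma(f)<\lambda$ suffices. The exponent $\lambda$ is sharp for every $\tau$ and every number of values:

**Theorem C (sharpness).** *Every $\tau$ has a branch, holomorphic on the plane cut along a ray, with the following property. For any $q\ge3$ distinct values there is a transcendental meromorphic $f$ with $f\circ\tau\not\equiv f$ such that the pre-images of these values consist of simple points and are forward invariant under the branch, and*
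$$|c|\limsup_{r\to\infty}\frac{\log T(r,f)}{r^\lambda}\le\log q .$$

By (2) and Theorem C, the critical value of $\kappa$ for $q$ values that are $1$-invariant is $\log q+O_n(1)$ as $q\to\infty$.

The determinant argument in §3 is Cartan's, as adapted to differences in [HKT]. The use of germs at infinity and of discreteness in §4 follows an idea of Lysenko [L], who solved the equation $f\circ P=g\circ Q$ for polynomials $P,Q$. There a meromorphic function is invariant under a group of germs. Here we have only one discrete set, forward invariant under a semigroup.

We use the second main theorem in the following form [H, Chapter 2]: for transcendental $f$ and distinct $a_1,\dots,a_q$,
$$(q-2-o(1))\,T(r,f)\le\sum_{j=1}^q N(r,a_j,f)\tag{3}$$
as $r\to\infty$ outside a set of finite measure.

Throughout, $\langle v\rangle_r$ is the mean of $v$ on the circle $|t|=r$, and
$$\sigma(t)=t\big(\omega(t)/t^n\big)^{1/n}=t+\frac ck\,t^{1-k}+O(t^{-k}).\tag{4}$$
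This function is holomorphic and injective for large $|t|$, and $\sigma^n=\omega$.

## 2. A mean estimate for superharmonic functions

**Lemma 1.** *Let $h>1$ and $0<hd<R$. Let $U\ge0$ be superharmonic in $|t|<R$, with $U(0)<\infty$. Let $g$ be continuous on $R-hd\le|t|\le R$, with $|g(t)-t|\le d$. Then*
$$\int_1^h2(y-1)\,\big\langle (U-U\circ g)^+\big\rangle_{R-yd}\,dy\le\frac{2\sqrt2\,h}{(1-hd/R)^{3/2}}\;U(0).$$

*Proof.* By scaling, assume $R=1$. The Riesz–Herglotz representation writes $U$ as a Green potential plus a Poisson integral. That is, $U(t)=\int_{|a|\le1}K(t,a)\,d\varrho(a)$ with $\varrho\ge0$, where
$$K(t,a)=\frac2{1-|a|^2}\log\Big|\frac{1-\bar at}{t-a}\Big|\quad(|a|<1),\qquad K(t,a)=\operatorname{Re}\frac{a+t}{a-t}\quad(|a|=1).$$
Since $K(0,a)\ge1$, the total mass of $\varrho$ is at most $U(0)$. For $t,t'$ in the disc,
$$K(t,a)\le K(t',a)+\frac{2|t-t'|}{|t-a|\,|1-\bar at'|}.\tag{5}$$
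For $|a|=1$ this follows by subtracting the two fractions. For $|a|<1$, put $B(t)=(t-a)/(1-\bar at)$ and use
$$\log\Big|\frac{B(t')}{B(t)}\Big|\le\frac{|B(t')-B(t)|}{|B(t)|}=\frac{(1-|a|^2)|t-t'|}{|t-a|\,|1-\bar at'|}.$$

Let $|t|=r=1-yd$ with $1<y\le h$, and let $s=|a|$. Since $|1-\bar at|\ge yd$, we have $|1-\bar ag(t)|\ge\frac{y-1}y|1-\bar at|$. Also,
$$\langle|t-a|^{-2}\rangle_r=|r^2-s^2|^{-1},\qquad\langle|1-\bar at|^{-2}\rangle_r=(1-r^2s^2)^{-1}.$$
By the Cauchy–Schwarz inequality, the mean of the last term of (5), with $t'=g(t)$, is at most
$$\frac y{y-1}\cdot\frac{2d}{\sqrt{|r^2-s^2|(1-r^2s^2)}}.$$

Put $v=\min\{h,(1-s)/d\}$. Then
$$|r^2-s^2|(1-r^2s^2)\ge4d^2(1-hd)^3|y^2-v^2|.$$
For $s\ge1-hd$ this holds because $|r-s|=|y-v|d$, $\ 1-rs\ge(y+v)d(1-hd)$, and both $r+s$ and $1+rs$ are at least $2(1-hd)$. For $s<1-hd$ the left side is at least its value at $s=1-hd$.

Finally,
$$\int_1^h\frac{2y\,dy}{\sqrt{|y^2-v^2|}}\le\int_0^{h^2}\frac{dY}{\sqrt{|Y-v^2|}}=2v+2\sqrt{h^2-v^2}\le2\sqrt2\,h .$$
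Integrating with respect to $\varrho$ proves the lemma. ∎

## 3. Proof of Theorem B

After a Möbius transformation, the values $a_1,\dots,a_q$ are finite. Write $f=f_1/f_0$, with $f_0,f_1$ entire and without common zeros. Put
$$L_j(t)=(f_1-a_jf_0)(t^n),\qquad u(t)=\log\max\{|f_0(t^n)|,|f_1(t^n)|\},$$
$$T(r)=T(r^n,f),\qquad N_j(r)=N(r^n,a_j,f).$$
By Jensen's formula and the first main theorem,
$$\langle u\rangle_r=T(r)+O(1),\qquad\langle\log|L_j|\rangle_r=N_j(r)+O(1),\qquad N_j(r)\le T(r)+O(1).$$
Since $f$ is transcendental, $\log r=o(T(r))$.

**The determinant.** The entire function
$$W(t)=f_0(t^n)f_1(\omega(t))-f_1(t^n)f_0(\omega(t))$$
is not identically zero, because $f\circ\tau\not\equiv f$. For $i\neq j$ and large $|t|$,
$$(a_j-a_i)W=L_i\cdot(L_j\circ\sigma)-L_j\cdot(L_i\circ\sigma).\tag{6}$$
If $z$ is a large $a_j$-point, then by (6) and $p$-invariance, $W$ vanishes to order at least $\nu_{a_j}(z)$ at $p$ of the roots of $t^n=z$. Hence
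$$\langle\log|W|\rangle_r\ge\frac pn\sum_jN_j(r)-O(\log r).\tag{7}$$

At a given $t$, apply (6) to the two indices for which $|L_i(t)|$ is smallest. Every other index $l$ satisfies $\log|L_l(t)|\ge u(t)-O(1)$, since $f_0(t^n)$ and $f_1(t^n)$ are linear combinations of any two of the $L_i$. Therefore
$$\log|W|\le\sum_j\log|L_j|-(q-2)u+\max_j\log\Big|\frac{L_j\circ\sigma}{L_j}\Big|+O(1).$$
Put $\theta=p/n-2/q\in(0,1)$. Taking means, and using (7) and $N_j\le T+O(1)$, we obtain
$$q\theta\,T(r)\le\Big\langle\max_j\log\Big|\frac{L_j\circ\sigma}{L_j}\Big|\Big\rangle_r+O(\log r).\tag{8}$$

**A harmonic majorant.** Let $H=H_R$ be the harmonic function in $|t|<R$ with boundary values $u$. Then $H\ge u$ and $H(0)=T(R)+O(1)$. On each fixed disc, $H$ is bounded below independently of $R$. Harnack's inequality on arbitrarily large fixed discs therefore shows that $H/T(R)\to1$ locally uniformly as $R\to\infty$.

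Fix a large $r_0$. Suppose that $R$ is large, $r\ge r_0$, and $|\sigma|<R$ on $|t|=r$. By the maximum principle, $|\sigma|<R$ on the annulus $r_0\le|t|\le r$. There $H\circ\sigma$ is the real part of a holomorphic function, so its circular means are constant. Thus, uniformly in such $r$,
$$\langle H\circ\sigma\rangle_r=\langle H\circ\sigma\rangle_{r_0}=(1+o(1))T(R).\tag{9}$$

**Proof of (1).** Fix $\beta>|c|/k$. Put $h=9/\theta>9$ and $d=\beta R^{1-k}$. Then $d/R\to0$. By (4), $|\sigma(t)-t|\le d$ on $R-hd\le|t|\le R$ for large $R$.

Let $e_j\ge 0$ be the order of $L_j$ at $0$, and put
$$U_j=H-\log|L_j|+e_j\log(|t|/R)+\log(1+|a_j|).$$
This function is superharmonic in $|t|<R$. It is non-negative on the boundary, hence also inside, and $U_j(0)\le T(R)+O(1)$. For $R-hd\le|t|<R-d$,
$$\max_j\log\Big|\frac{L_j\circ\sigma}{L_j}\Big|\le H\circ\sigma-H+\sum_j(U_j-U_j\circ\sigma)^++O(1).$$
So (8) and (9) give, uniformly for $1<y\le h$,
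$$q\theta\,T(R-hd)\le\sum_j\big\langle(U_j-U_j\circ\sigma)^+\big\rangle_{R-yd}+o(T(R)).$$
Average this against the probability density $2(y-1)/(h-1)^2$ on $(1,h)$. By Lemma 1,
$$T(R-hd)\le\Big(\frac{2\sqrt2\,h}{\theta(h-1)^2}+o(1)\Big)T(R).$$
The constant satisfies
$$\frac{2\sqrt2\,h}{\theta(h-1)^2}=\frac{2\sqrt2}9\Big(\frac h{h-1}\Big)^2<\frac{9\sqrt2}{32}<\frac25.$$
Thus $T(R)\ge\frac52T(R-hd)$ for all large $R$.

Now $(R-hd)^k\ge R^k-kh\beta$. So $T$ eventually grows by a factor of at least $5/2$ whenever $R^k$ increases by $kh\beta$. Since $R^k=(R^n)^\lambda$, letting $\beta\to|c|/k$ gives
$$\kappa(f)\ge\frac{\log(5/2)}{9}\,\theta>\frac\theta{10}.$$

**Proof of (2).** Again fix $\beta>|c|/k$, and define $R$ by $R^k=r^k+k\beta$. For large $r$ we have $|\sigma|<R$ on $|t|=r$. On this circle $\log|W|\le u+H\circ\sigma+\log2$. By (7) and (9),
$$\frac pn\sum_jN_j(r)\le T(r)+(1+o(1))T(R).$$
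Put $K=p(q-2)/n-1>1$. By (3), $T(R)\ge(K-o(1))T(r)$, provided $r^n$ lies outside a set of finite measure. As $k\le n$, the excluded values of $r^k$ also form a set of finite measure. For almost every $X$, the progression $X+ik\beta$, $i\in\mathbb N$, meets this set only finitely often. Iterating along such a progression and using the monotonicity of $T$ gives $\kappa(f)\ge|c|(\log K)/(k\beta)$. Let $\beta\to|c|/k$. ∎

## 4. Discrete invariant sets and the proof of Theorem A

**Proposition 2.** *Let $\nu_*:\mathbb C\to\{0,1,2,\dots\}$ have infinite, closed, discrete support. Suppose $\nu_*(\omega(t))\ge\nu_*(t^n)$ for all large $|t|$. Then $\tau=\tau_{m,c}$ with $m\in\{1,2,3,4,6\}$. If $m\ge3$, then $\sum_{|z|\le r}\nu_*(z)=O(r^{2/m})$.*

Put $\nu(t)=\nu_*(t^n)$. Its support $S$ is closed, discrete and unbounded. Let $\mathcal G$ be the set of holomorphic germs $g(t)=t+O(1)$ at infinity such that $\nu(g(t))\ge\nu(t)$ for large $|t|$. These germs are injective near infinity, and $\mathcal G$ is closed under composition. By hypothesis, $\mathcal G$ contains
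$$\sigma_\eta(t)=\eta\,\sigma(t/\eta)=t+\frac ck\,\eta^kt^{1-k}+O(t^{-k})\qquad(\eta^n=1).$$

The first lemma bounds the number of points of $S$ in small discs. The second produces many points of $S$ close together.

**Lemma 3.** *Let $l\ge1$ be an integer. Suppose that $\mathcal G$ contains finitely many germs $g_i(t)=t+b_it^{1-l}+O(t^{-l})$ such that $0$ is an interior point of the convex hull of the $b_i$. Then there is an integer $M$ such that, for all large $|t|$,*
$$\sum_{|s-t|\le|t|^{1-l}}\nu(s)\le M.$$

*Proof.* Put $\rho(t,s)=|s-t|\,|t|^{l-1}$. If $\rho(t,s)\le2$, then
$$\frac{g_i(s)-g_i(t)}{s-t}=1+(1-l)b_it^{-l}+O(|t|^{-l-1}),$$
$$\Big(\frac{g_i(t)}t\Big)^{l-1}=1+(l-1)b_it^{-l}+O(|t|^{-l-1}).$$
Multiplying these gives
$$\rho(g_i(t),g_i(s))\le\rho(t,s)\big(1+C|t|^{-l-1}\big).\tag{10}$$

By the hypothesis on the $b_i$, there is $\gamma>0$ such that for every large $t$ some $i$ satisfies $\operatorname{Re}(b_it^{-l})\le-2\gamma|t|^{-l}$. For this $i$,
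$$\frac1{|g_i(t)|}\ge\frac1{|t|}+\gamma|t|^{-l-1}.\tag{11}$$

Fix a large $R_0$. Starting from any $t_0$ with $|t_0|>R_0$, apply such maps successively, obtaining $t_1,t_2,\dots$, until $|t_N|\le R_0$. By (11) this takes finitely many steps. Since $|t_N|\ge R_0/2$, summing (11) gives $\sum_{j<N}|t_j|^{-l-1}\le2/(\gamma R_0)$. For large $R_0$, the product of the factors in (10) is therefore at most $2$.

By induction, the same composition maps the disc $\rho(t_0,s)\le1$ injectively into $\{|s|\le R_0+2\}$ and does not decrease $\nu$. Take $M=\sum_{|s|\le R_0+2}\nu(s)$. ∎

**Lemma 4.** *Let $g,G\in\mathcal G$ satisfy $g(G(t))-G(g(t))\sim Bt^{1-l'}$ with $B\ne0$, and fix $M$. For large $t\in S$, the points*
$$x_i=G^{\circ i}\circ g\circ G^{\circ(M-i)}(t),\qquad 0\le i\le M,$$
*are distinct points of $S$, with $x_i\sim t$ and mutual distances $O(|t|^{1-l'})$. In particular, the hypothesis of Lemma 3 cannot hold with $l<l'$.*

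*Proof.* Put $y=G^{\circ(M-i-1)}(t)\sim t$. The derivative of $G^{\circ i}$ tends to $1$ at infinity, so
$$x_i-x_{i+1}=G^{\circ i}(g(G(y)))-G^{\circ i}(G(g(y)))\sim Bt^{1-l'}.$$
Hence $x_i-x_j=(j-i+o(1))Bt^{1-l'}$. If $l<l'$, all $M+1$ points lie within $|x_0|^{1-l}$ of $x_0$ for large $t$. As $S$ is unbounded and $M$ is arbitrary, this contradicts the conclusion of Lemma 3. ∎

*Proof of Proposition 2.* By (4), $\sigma(t)^k=t^k+c+\phi(t)$ with $\phi(t)=O(1/t)$. If $\omega$ is a polynomial in $t^k$, we may take $t^k$ as the new variable without changing the hypothesis or the conclusion.

**The case $\phi\equiv0$.** Here $\omega^k=(t^k+c)^n$. The roots of $t^k+c$ are simple, so $m=n/k$ is an integer and $\tau=\tau_{m,c}$.

Suppose $m\ge3$. We may assume $k=1$ and $n=m$, so that $\sigma_\eta(t)=t+c\eta$. Lemma 3 with $l=1$ shows that $\nu$ has bounded mass on unit discs. This gives the stated bound for $\nu_*$.

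The $m$-th roots of unity sum to zero, so $\mathcal G$ contains the translations by all elements of the additive group $c\,\mathbb Z[e^{2\pi i/m}]$. If $m\notin\{3,4,6\}$, this group has rank greater than $2$, and so has infinitely many elements in the unit disc. Translating a large point of $S$ by $M+1$ of them contradicts Lemma 3.

**The case $\phi\not\equiv0$.** We show that this is impossible. Note that $k<n$, since $k=n$ gives $\phi\equiv0$. Write $\phi(t)=bt^{-j}+O(t^{-j-1})$ with $b\ne0$ and $j\ge1$. Then
$$\omega(t)-t^n(1+ct^{-k})^{n/k}\sim\frac nk\,b\,t^{n-k-j}.\tag{12}$$
If $k\mid n$, the left side is a polynomial, so $j\le n-k$. If $k\nmid n$, the binomial series has a non-zero term with exponent in $(-k,0)$, and $\omega$ has no such term. Hence $n-k-j>-k$. In both cases $0<j<n$.

We have $\sigma_\eta(t)^k=t^k+c\eta^k+\phi_\eta(t)$, where $\phi_\eta(t)=b\eta^{k+j}t^{-j}+O(t^{-j-1})$. Therefore
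$$\begin{aligned}(\sigma\circ\sigma_\eta)^k-(\sigma_\eta\circ\sigma)^k&=(\phi\circ\sigma_\eta-\phi)-(\phi_\eta\circ\sigma-\phi_\eta)\\&=\frac{jbc}k\,\eta^k(\eta^j-1)\,t^{-j-k}+O(t^{-j-k-1}).\end{aligned}$$
For $\eta=e^{2\pi i/n}$ the leading coefficient is non-zero. Dividing by $kt^{k-1}$, we see that Lemma 4 applies with $l'=2k+j$.

Let $m\ge2$ be the denominator of $k/n$ in lowest terms. If $m=2$, then $n=2k$ and so $j\le k$. This leaves three subcases.

*(i) $m\ge3$.* The numbers $\eta^k$ run through all $m$-th roots of unity. So the germs $\sigma_\eta$ satisfy the hypothesis of Lemma 3 with $l=k<l'$, contradicting Lemma 4.

*(ii) $m=2$ and $j<k$.* For $\eta^k=1$ and $\xi^k=-1$,
$$\sigma_\eta\circ\sigma_\xi(t)=t+\frac bk(\eta^j-\xi^j)\,t^{1-k-j}+O(t^{-k-j}).$$
The numbers $\eta^j$ form the group of roots of unity of order $k/\gcd(j,k)\ge2$, and the $\xi^j$ form a coset of it. If the order is at least $3$, both sets are the vertices of regular polygons centred at $0$. If the order is $2$, they are $\{\pm1\}$ and $\{\pm i\}$. Either way, $0$ is interior to the convex hull of the differences $\eta^j-\xi^j$. So the hypothesis of Lemma 3 holds with $l=k+j<l'$, again contradicting Lemma 4.

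*(iii) $m=2$ and $j=k$.* By (12), $\omega=(t^k+c)^2+2b$. After changing and rescaling the variable, we may assume $n=2$, $k=1$ and $c=1$. Then $S=-S$, $l'=3$, and
$$g_\pm(t):=\sigma_{\pm1}(t)=t\pm1+b/t+O(t^{-2}).$$
We shall carry the clusters of Lemma 4 into a fixed disc.

Fix a large $R_0$ such that, on $|t|\ge R_0/2$, both maps are injective, map points of $S$ into $S$, and satisfy $|g_\pm(t)-t\mp1|\le1/4$. A *run* of $g_\pm$ is a sequence $t_0,\dots,t_N$ with $t_{i+1}=g_\pm(t_i)$ and $|t_i|\ge R_0$ for $i<N$, the sign being fixed. Along a run the real part moves monotonically, by at least $3/4$ per step. Hence $\sum_{i<N}|t_i|^{-2}=O(1/R_0)$. This has two consequences, both uniform over all runs.

- **(a)** Since $g_\pm'=1+O(t^{-2})$ and $R_0$ is large, the composition along a run maps $|t-t_0|\le\varepsilon$ injectively into $|t-t_N|\le2\varepsilon$, for every $\varepsilon\le1$. It takes points of $S$ to points of $S$.
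- **(b)** The quantity $I_\pm(t)=\operatorname{Im}t\mp(\operatorname{Im}b)\log|t|$ changes by $O(1)$ along a run of $g_\pm$.

To see (b), sum the imaginary parts of
$$t_{i+1}-t_i\mp b\log(t_{i+1}/t_i)=\pm1+O(|t_i|^{-2}).$$
The sum of the terms $\arg(t_{i+1}/t_i)$ is bounded, because a run crosses the imaginary axis at most once.

Choose $s_0\in S$ with $\operatorname{Re}s_0\ge0$ and $|s_0|\ge2R_0$. The increments of $g_+$ lie in the sector $|\arg t|\le\pi/6$. So the orbit $s_N=g_+^{\circ N}(s_0)$ stays in $|t|\ge|s_0|/2$. Thus $s_N\in S$, $\operatorname{Re}s_N\to\infty$ and $I_+(s_N)=O(1)$. In the rest of the argument, implied constants do not depend on $M$.

Given $M$, apply Lemma 4 with $g=g_-$, $G=g_+$ and $t=s_N$, where $N$ is large. We obtain $M+1$ points of $S$ within $1/4$ of $x=g_-(s_{N+M})$. We have $I_+(x)=O(1)$, so $X=\operatorname{Re}x$ is large and $|x|\asymp X$.

Run $g_-$ from $x$ to the first point $y$ with $\operatorname{Re}y\le-X$. Then run $g_+$ from $y$ to the first point $v$ with $\operatorname{Re}v\ge0$. Stop early if either run enters $|t|<R_0$.

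Suppose we do not stop early. The first run has $O(X)$ steps, so $|y|\asymp X\asymp|x|$. Since $I_--I_+=2(\operatorname{Im}b)\log|t|$, property (b) gives
$$I_+(v)=I_+(y)+O(1)=I_+(x)+O(1)=O(1).$$
As $0\le\operatorname{Re}v\le5/4$, it follows that $|v|=O(1)$.

So, whether or not we stop early, the final point lies in a disc independent of $M$. By (a), a fixed disc contains $M+1$ points of $S$ for every $M$. This contradicts the discreteness of $S$. ∎

**Proof of Theorem A.** For part 1, apply Proposition 2 to $\nu_*=\nu_a$ and use Picard's great theorem. Applying it to the indicator function of $f^{-1}(a)$ shows that multiplicities may even be ignored in this part.

For part 2, Proposition 2 gives $N(r,a_j,f)=O(r^{2/m})$ for each of the three values; this is trivial for a value taken finitely often. By (3), $\kappa(f)=0$. Theorem B with $p=n$ and $q=3$ gives $f\circ\tau\equiv f$. Thus $f(t^m)$ has the period $c$. By rotational symmetry it also has the period $ce^{2\pi i/m}$, so it is elliptic.

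The positive statement in part 3 is (1) with $p=n$ and $q=3$. The following examples prove the last assertion.

- For $m=1$, let $f(z)=\exp(2^{z/c})$. Then $f\circ\tau=f^2$ and $\kappa(f)\le\log2$.
- For $m=2$, let $f(z)=\exp\cos(\pi\sqrt z/c)$. Then $f\circ\tau=1/f$ for both branches and $\kappa(f)\le\pi$.

In both examples $0$ and $\infty$ are omitted and all $1$-points are simple. So $0,1,\infty$ are fully invariant. The first example is a version of the one in [HKT, K]. ∎

**Rational functions.** As in [K], suppose that full invariance holds with no exceptional points. Then a rational function of degree $D\ge1$ cannot have three fully invariant values.

To see this, assume that these values and $f(\infty)$ are finite. The function $f(\omega(t))-f(t^n)$ has degree at most $2nD$. It is not identically zero, since it is asymptotic to $\alpha t^{n-k}f'(t^n)$ at infinity. The function $f(t^n)$ takes the three values $3nD$ times on the sphere. The difference vanishes at each of these points, with at least the same multiplicity except possibly at $t=0$. That point accounts for at most $nD$ of the total. So the difference has more than $2nD$ zeros, a contradiction.

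## 5. Proof of Theorem C

We may assume that the set $A=\{a_1,\dots,a_q\}$ of prescribed values lies in $\mathbb C$. We construct $f$ as a limit of rational functions, imposing one invariance condition at each step by rational interpolation.

**Lemma 5.** *Let $\Phi$ be rational of degree $D\geq 1$, and suppose that $Z=\Phi^{-1}(A)$ consists of $qD$ distinct finite points. Let $E\subset Z$ have at most $2D$ points, let $\zeta\in\mathbb C\setminus Z$, and let $a\in A$. For small $\varepsilon\ne0$ there is a rational function $\Phi_\varepsilon$ of degree $D+1$ with the following properties.*

- *$\Phi_\varepsilon=\Phi$ on $E$, and $\Phi_\varepsilon(\zeta)=a$.*
- *As $\varepsilon\to0$, $\Phi_\varepsilon\to\Phi$ uniformly in the spherical metric outside each neighbourhood of $\zeta$.*
- *$\Phi_\varepsilon^{-1}(A)$ consists of $q(D+1)$ distinct points. One tends to each point of $Z$, and the other $q$ tend to $\zeta$.*

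*Proof.* Write $\Phi=P/Q$ in lowest terms. On pairs of polynomials of degree at most $D$, the linear map $(P_1,Q_1)\mapsto P_1Q-Q_1P$ has a one-dimensional kernel. It is therefore onto the polynomials of degree at most $2D$. Choose $P_1,Q_1$ with $P_1Q-Q_1P=\Pi$, where $\Pi(z)=\prod_{e\in E}(z-e)$. Put
$$b=\frac{P_1(\zeta)-aQ_1(\zeta)}{P(\zeta)-aQ(\zeta)},$$
$$P_\varepsilon=(z-\zeta-\varepsilon b)P+\varepsilon P_1,\qquad Q_\varepsilon=(z-\zeta-\varepsilon b)Q+\varepsilon Q_1.$$
Then $P_\varepsilon Q-Q_\varepsilon P=\varepsilon\Pi$, so any common zero of $P_\varepsilon$ and $Q_\varepsilon$ lies in $E$. For small $\varepsilon$ there is none, because $\zeta\notin E$ and $P,Q$ are coprime.

Hence $\Phi_\varepsilon=P_\varepsilon/Q_\varepsilon$ has degree $D+1$ and equals $\Phi$ on $E$. The choice of $b$ gives $\Phi_\varepsilon(\zeta)=a$. The remaining claims follow from $(P_\varepsilon,Q_\varepsilon)\to(z-\zeta)(P,Q)$, since each $(z-\zeta)(P-a_jQ)$ has $D+1$ simple zeros. ∎

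**An invariant region.** Choose $\vartheta$ with $e^{ik\vartheta}=c/|c|$. Use the branch $t=z^{1/n}$ with $|\arg t-\vartheta|<\pi/n$. On the sector $|\arg t-\vartheta|<\pi/(4n)$, take the coordinate $w=t^k/c$, and put $\chi(z)=\operatorname{Re}w$. By (4), in this coordinate $\tau$ is $w\mapsto w+1+o(1)$.

Let $\Omega$ be the set of $z$ in this sector with $\chi(z)>X_0$. For large $X_0$, $\tau$ maps $\Omega$ injectively into itself. On $\Omega$,
$$\chi(\tau(z))\ge\chi(z)+\tfrac34,\qquad\chi(\tau(z))=\chi(z)+1+o(1),\qquad\chi(z)\le|z|^\lambda/|c|,\tag{13}$$
where $o(1)$ refers to $z\to\infty$.

**The induction.** We construct rational functions $\Phi_i$ of degree $i$ such that $Z_i=\Phi_i^{-1}(A)$ consists of $qi$ distinct points $z_{i,1},\dots,z_{i,qi}$ of $\Omega$. Writing $s_l=z_{l,l}$, we require:

- **(I)** for $l<i$, $\ z_{i,l}=s_l$ and $\Phi_i(\tau(s_l))=\Phi_i(s_l)$;
- **(II)** for $i\le l\le qi$ and $N\ge1$, $\ \tau^{\circ N}(z_{i,l})\notin Z_i$.

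Let $\Phi_1$ be an affine map for which $Z_1$ lies in a small disc in $\Omega$. Then (II) holds by (13).

Given $\Phi_i$, apply Lemma 5 with
$$\zeta=\tau(s_i),\qquad a=\Phi_i(s_i),\qquad E=\{s_1,\dots,s_i,\tau(s_1),\dots,\tau(s_{i-1})\}.$$
Here $E\subset Z_i$ by (I), and $\zeta\notin Z_i$ by (II). Let $\Phi_{i+1}=\Phi_\varepsilon$ for a small $\varepsilon$. Label $Z_{i+1}$ so that, as $\varepsilon\to0$, $z_{i+1,l}\to z_{i,l}$ for $l\le qi$ and $z_{i+1,l}\to\zeta$ for $qi<l\le qi+q$. Then (I) holds for $i+1$.

To check (II), consider the limiting positions $\zeta$ and $z_{i,l}$ with $l>i$. Their images under $\tau^{\circ N}$, $N\ge1$, avoid $Z_i$ by (II). These images also avoid $\zeta$. For $\zeta$ itself this follows from (13). For $z_{i,l}$, the equality $\tau^{\circ N}(z_{i,l})=\zeta$ would give $\tau^{\circ(N-1)}(z_{i,l})=s_i$, contradicting (II) or the distinctness of the points of $Z_i$. By (13), only boundedly many $N$ need to be considered. So (II) holds for $i+1$ when $\varepsilon$ is small.

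Put $\delta_i=2^{-i-3}$. We also take $\varepsilon$ so small that:

- each $z_{i+1,l}$ is within $\delta_i$ of its limiting position, both in distance and in the value of $\chi$;
- the spherical distance between $\Phi_{i+1}$ and $\Phi_i$ is less than $\delta_i$ on $|z-\tau(s_i)|\ge1$.

Finally, fix in advance a point $z_*$ of the cut plane such that $z_*$ and $\tau(z_*)$ are distinct and lie outside $\Omega$. Any large point on a ray perpendicular to the cut will do. We make the changes at these two points so small that their total is less than the spherical distance between $\Phi_1(z_*)$ and $\Phi_1(\tau(z_*))$.

**The limit.** For $qi<l\le qi+q$ we have $|\chi(s_l)-\chi(\tau(s_i))|\le2\delta_i\le1/8$. Passing repeatedly from $l$ to this index $i$ reaches $\{1,\dots,q\}$ in $\log l/\log q+O(1)$ steps. The first relation in (13) then shows that $\chi(s_l)\to\infty$. The other two give
$$\frac{|s_l|^\lambda}{|c|}\ge\chi(s_l)=(1+o(1))\frac{\log l}{\log q}.\tag{14}$$

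In particular, $\tau(s_i)\to\infty$. So $\Phi_i$ converges locally uniformly, in the spherical metric, to a meromorphic function $f$. By construction $f(z_*)\ne f(\tau(z_*))$. Thus $f$ is non-constant and $f\circ\tau\not\equiv f$.

We have $|z_{i,l}-s_l|<1$ for all $i,l$, and $z_{i,l}=s_l$ for $i\ge l$. Hence, on each bounded set, $Z_i$ eventually coincides with $\{s_1,s_2,\dots\}$. By Hurwitz's theorem, $f^{-1}(A)=\{s_1,s_2,\dots\}$ and all these points are simple. In particular, $f$ is transcendental. By (I), $f(\tau(s_l))=f(s_l)$ for every $l$, which is the required invariance.

By (14),
$$\sum_jN(r,a_j,f)\le\exp\big((\log q+o(1))\,r^\lambda/|c|\big).$$
For large $r$, the interval $[r,r+1]$ contains a point outside the exceptional set of (3). Since $q\ge3$ and $T(r,f)$ is increasing, the same bound holds for $T(r,f)$. ∎

## 6. Remarks on optimality

**The number of values.** For $1$-invariant values, the number $2n+1$ in Theorem B is best possible when $n=1$ or $n=2$.

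For $n=1$, take $f=e^z$ and $c=1$. For $n=2$, let $\wp$ be the Weierstrass function of a lattice $\Lambda$, define $f$ by $f(t^2)=\wp(t)$, and let $\tau=\tau_{2,c}$ with $2c\notin\Lambda$. The four solutions $t_j$ of $2t\equiv-c\pmod\Lambda$ give four distinct non-critical values $\wp(t_j)$. These are $1$-invariant, because $\wp(t_j+c)=\wp(t_j)$. Yet $f$ has finite order and $f\circ\tau\not\equiv f$.

In the second example the branch depends on the point. I have not determined the least number of values for a branch with a straight cut. For $n=2$ it is $4$ or $5$, by the Example in §1 and Theorem B.

**The constants.** For translations, let $\kappa_q$ be the infimum of $\kappa(f)$ over transcendental $f\not\equiv f\circ\tau$ with $q$ invariant values. The function $\exp((q-1)^{z/c})$ has the invariant values $0$, $\infty$ and the $(q-2)$-th roots of unity. Together with Theorem B, this gives
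$$\tfrac1{30}\le\kappa_3\le\log2,\qquad\log(q-3)\le\kappa_q\le\log(q-1)\quad(q\ge5).$$
The exact values of these constants are not determined here.
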